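\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Real forms of enveloping algebras}
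\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the enveloping algebra of every non-zero complex semisimple
Lie algebra has continuum many real forms that are not enveloping algebras.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{real form} of a complex algebra $B$ is a real algebra $A$ such that
$A\otimes_{\RR}\CC\cong B$. Real forms are counted up to isomorphism.
The model for all results about them is the following theorem of \'E.\,Cartan.

\begin{theorem}[{see \cite[Chapter~VI]{Knapp}}]\label{theorem:Cartan}
A complex semisimple Lie algebra has finitely many real forms.
Exactly one of them, the compact form, has negative definite Killing form.
\end{theorem}

A real form $\fg_0$ of a Lie algebra $\fg$ gives a real form $U(\fg_0)$ of
the universal enveloping algebra $U(\fg)$. If $U(\fg)$ is regarded as a Hopf
algebra, there are no other real forms, because $\fg$ is the space of primitive
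elements. We will regard $U(\fg)$ only as an associative algebra. It is known that
this structure still remembers a lot.

\begin{theorem}[{\cite{AlevPolo}, see also \cite{Tikaradze}}]
Two complex semisimple Lie algebras with isomorphic enveloping algebras
are isomorphic.
\end{theorem}

The same holds for finite-dimensional nilpotent Lie algebras over any field of
characteristic zero~\cite{CPRW}. This suggests the following question.

\begin{question}\label{question:main}
Let $\fg$ be a finite-dimensional complex Lie algebra. Is every real form
of $U(\fg)$ an enveloping algebra? Is the number of real forms of $U(\fg)$ finite?
\end{question}

For abelian $\fg$ this is the well known problem on forms of the affine space.
In small dimensions it was solved by T.\,Kambayashi.

\begin{theorem}[\cite{Kambayashi}]
For $n\le 2$ the only real form of $\CC[x_1,\dots,x_n]$ is $\RR[x_1,\dots,x_n]$.
\end{theorem}

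There are specially designed varieties with infinitely many real forms,
both projective~\cite{Lesieutre} and affine~\cite{DFM}, and A.\,Bot~\cite{Bot}
found an affine surface with uncountably many of them. These examples have no
bearing on enveloping algebras, and we know of no earlier answer to either half of
Question~\ref{question:main} for any non-zero semisimple~$\fg$.

We answer both halves in the negative for all such~$\fg$.
The abelian case is not treated here. An element $a$ of an algebra $A$ is called
\emph{locally finite} if $A$ is a union of finite-dimensional subspaces
invariant under $\ad a$.

\begin{theorem}\label{theorem:main}
Let $\fg$ be a non-zero complex semisimple Lie algebra. To every non-empty
finite subset $\Sigma$ of the open upper half-plane one can associate a real form
$A_\Sigma$ of $U(\fg)$ with the following properties.
\begin{itemize}
\item[(i)] If $A_\Sigma\cong A_{\Sigma'}$, then $\Sigma=\Sigma'$.

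\item[(ii)] Every locally finite element of $A_\Sigma$ is central. The algebra
$A_\Sigma$ is not the enveloping algebra of any real Lie algebra, and it is
not a quotient of the enveloping algebra of any finite-dimensional one.

\item[(iii)] The group $\Aut(A_\Sigma)$ is finite.
\end{itemize}
In particular, $U(\fg)$ has exactly continuum many real forms.
\end{theorem}

The forms remain distinct after a solvable summand is added. Thus the answer
is also negative for $\mathfrak{gl}_n(\CC)$ with $n\ge 2$, and for all other
non-abelian reductive Lie algebras.

\begin{theorem}\label{theorem:solvable}
In the notation of Theorem~\textup{\ref{theorem:main}}, let $\fr$ be a
finite-dimensional solvable real Lie algebra. Then the algebras
$A_\Sigma\otimes_{\RR}U(\fr)$ are pairwise non-isomorphic real forms of
$U(\fg\oplus\fr_{\CC})$, and none of them is an enveloping algebra.
\end{theorem}

\begin{remark}
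Let $\fk$ be the compact form of $\fg$. The algebras $A_\Sigma$ have the same center,
the same skew field of fractions and the same finite-dimensional quotients
as $U(\fk)$, see Corollary~\ref{corollary:local}. So none of these
invariants distinguishes them.
\end{remark}

We obtain $A_\Sigma$ by modifying $U(\fk)$ at finitely many non-real values of the
Casimir element. Over these values the Lie algebra acquires nilpotent
elements~$e$, and we reglue by exponentials of multiples of $\ad(e^m)$.
Such automorphisms go back to J.\,Dixmier~\cite{Dixmier-sl2}, and
central coefficients in them were used by A.\,Joseph~\cite{Joseph}.
The patching argument that undoes the modification over $\CC$ is of the kind used
in~\cite{BCW}. Non-trivial objects with an anisotropic structure group were
obtained by patching in the work of M.\,S.\,Raghunathan on principal
bundles~\cite{Raghunathan}. To tell the forms apart we show that, because $\fk$ is
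compact, the Poincar\'e--Birkhoff--Witt degree on $A_\Sigma$ is determined by the
algebra structure.

In \S\ref{section:center} we express the degree of a real element through
the center and describe how automorphisms act on the center.
In \S\ref{section:twists} we construct the algebras $A_\Sigma$ and study their
elements of small degree. Theorems~\ref{theorem:main} and~\ref{theorem:solvable}
are deduced in \S\ref{section:isomorphisms}.

\smallskip
Associative algebras are unital, and their isomorphisms are linear over the ground
field. Throughout, $\fg$ is a complex semisimple Lie algebra of dimension
$N\ge 3$, and $\fk\subset\fg$ is its compact form. The standard facts about
enveloping algebras recalled below can be found in~\cite{Dixmier-book}
and~\cite{Knapp}.

\section{The center}
\label{section:center}

This section fixes the notation and contains two general lemmas.
The second one may well be known, but we have no reference for it.

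Put $U=U(\fg)=U(\fk)\otimes_{\RR}\CC$, and let $\sigma$ be the antilinear
automorphism of $U$ that fixes $U(\fk)$. Elements fixed by $\sigma$ are
called \emph{real}. Let $Z$ be the center of $U$, and put $Z_{\RR}=Z\cap U(\fk)$.
Choose a basis $x_1,\dots,x_N$ of $\fk$ which is orthonormal for the negative of
the Killing form, and set
\[
t=x_1^2+\ldots+x_N^2\in Z_{\RR}.
\]

Denote by $\deg a$ the degree of a non-zero element $a\in U$ in the standard
filtration, and by $\gr a\in S(\fg)$ its leading symbol. By the
Poincar\'e--Birkhoff--Witt theorem, degrees add and symbols multiply in products.
We regard symbols as functions on $\fk^*$; the symbol of a real element is
real-valued. The symbol $q=\gr t$ is a positive definite quadratic form.
It is irreducible in $S(\fg)$, since $N\ge 3$.

The algebra $U$ embeds into
\[
\widetilde U=U\otimes_{\CC[t]}\CC(t).
\]
The involution $\sigma$, the degree and the symbol extend to $\widetilde U$.
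Symbols now lie in $S(\fg)[1/q]$, so they are homogeneous functions on
$\fk^*\setminus\{0\}$. For non-zero $a,b\in\widetilde U$ the commutator $[a,b]$ has
degree at most $\deg a+\deg b-1$, and its symbol in this degree is the Poisson
bracket $\{\gr a,\gr b\}$.

Let $K$ be the compact connected adjoint group of $\fk$. For $a\in\widetilde U$
denote by $a^\natural$ the average of $a$ over $K$. By complete reducibility,
$a\mapsto a^\natural$ restricts to the projection of $U$ onto $Z$
along $[\fg,U]$. The identity $[ab,c]=[a,bc]+[b,ca]$ shows that $[\fg,U]$ is the
span of all commutators. Thus $\natural$ is the projection onto the center along the
span of commutators, and so it commutes with all automorphisms of $U$.
The same applies to the algebras $U[1/c]$ with $0\neq c\in\CC[t]$, and to the
polynomial algebras $U[z]=U[z_1,\dots,z_l]$, on which $\natural$ is defined
coefficientwise.

\begin{lemma}\label{lemma:trace}
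Let $a\in\widetilde U$ be a non-zero element.
\begin{itemize}
\item[(i)] If the average of $\gr a$ over $K$ is non-zero, then
$a^\natural\neq 0$ and $\deg a^\natural=\deg a$.

\item[(ii)] If $a$ is real, then $(a^2)^\natural\neq 0$ and
$\deg\,(a^2)^\natural=2\deg a$.
\end{itemize}
\end{lemma}
\begin{proof}
The group $K$ preserves the filtration, and the symbol of $a^\natural$ in degree
$\deg a$ is the average of $\gr a$. This gives~(i). If $a$ is real, then the
function $\gr(a^2)=(\gr a)^2$ is non-negative and not identically zero.
Hence its average is non-zero, and (ii) follows from~(i).
\end{proof}

\begin{lemma}\label{lemma:center}
Let $\psi$ be an automorphism of $U[z]=U[z_1,\dots,z_l]$, where $l\ge 0$.
Then $\psi(Z)=Z$, the restriction of $\psi$ to $Z$ preserves the degree,
and $\psi(t)=t$.
\end{lemma}
\begin{proof}
Let $\fh$ be a Cartan subalgebra, $W$ the Weyl group, $\rho$ the half-sum of
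positive roots, $P\subset\fh^*$ the weight lattice, and $P^\circ\subset P$ the set of
regular weights. The Harish-Chandra isomorphism identifies $Z$ with $\CC[\fh^*]^W$.
It preserves degrees, and takes $t$ to the function
$\lambda\mapsto(\rho,\rho)-(\lambda,\lambda)$, where the scalar product comes
from the Killing form. Put $X=\fh^*\times\CC^l$, and let $\pi\colon X\to X/W$ be the
quotient map. The spectrum of the center of $U[z]$ is $X/W$, so $\psi$ induces
an automorphism $f$ of $X/W$.

The central characters of finite-dimensional simple $U[z]$-modules form the Zariski
dense subset $\pi(P^\circ\times\CC^l)$. By the Weyl dimension formula, the square of
the dimension of such a module is the value at its central character of the
$W$-invariant polynomial
\[
\Delta(\lambda)=\prod_{\alpha>0}
\frac{\langle\lambda,\alpha^\vee\rangle^2}{\langle\rho,\alpha^\vee\rangle^2}.
\]
Twisting a module by $\psi$ does not change its dimension. Hence $f$ maps the above
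subset onto itself, and $\Delta\circ f=\Delta$.

The finite covers $\pi$ and $f\circ\pi$ of $X/W$ are both unramified outside
$\Delta=0$, and both have ramification index $2$ along every prime divisor over
$\Delta=0$. Consider the normalization of their fiber product. By Abhyankar's lemma it is
unramified in codimension one over the source of $f\circ\pi$. By purity of the
branch locus it is \'etale over this source, see \cite[Expos\'e~X, \S3]{SGA1}.
Since $X$ is simply connected, this cover has a section. We obtain a morphism
$F\colon X\to X$ such that $\pi\circ F=f\circ\pi$. It is finite of degree one, and
hence is an automorphism.

Regard coroots as linear functions on $X$. Then
\[
\prod_{\alpha>0}(\alpha^\vee\circ F)^2=\prod_{\alpha>0}(\alpha^\vee)^2.
\]
No factor on the left is constant. Comparing degrees and using unique factorization,
we see that every $\alpha^\vee\circ F$ is a scalar multiple of a coroot. Therefore $F$
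covers a linear automorphism $F_0$ of $\fh^*$. This shows that $\psi(Z)=Z$, and that
$\psi$ acts on $Z=\CC[\fh^*]^W$ by composition with $F_0$, which preserves degrees.

Furthermore, $F_0(P^\circ)=P^\circ$. The set $P^\circ$ generates $P$, so the transpose
of $F_0$ is an automorphism of the coroot lattice. Coroots are primitive vectors of
this lattice, and hence the transpose of $F_0$ permutes them. Thus $F_0$ is an automorphism
of the root system. It follows that $F_0$ preserves the Killing form, so that $\psi(t)=t$.
\end{proof}

\section{Twisted algebras}
\label{section:twists}

Here we define the algebras $A_\Sigma$, check that they are real forms of $U$, and show
that their elements of small degree lie in $U(\fk)$.

Choose Chevalley generators $e_i,f_i,h_i$ of $\fg$ with $\sigma(e_i)=-f_i$.
Write the sum of the positive coroots as $h=\sum c_ih_i$, where $c_i>0$, and put
\[
e=\sum\sqrt{c_i}\,e_i,\qquad \bar e=\sigma(e).
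\]
The element $e$ is nilpotent, so $(\ad e)^N=0$ on $\fg$. Also, $[e,\bar e]=-h$,
and $h$ is regular. An element of $\fg$ commuting with $e$ and $\bar e$ therefore lies
in the Cartan subalgebra and is annihilated by all simple roots. Thus
\begin{equation}\label{eq:centralizer}
\{x\in\fg\mid [e,x]=[\bar e,x]=0\}=0.
\end{equation}

Let $\Sigma$ be a set of $s\ge 1$ points of the open upper half-plane. Put
\[
p=\prod_{\mu\in\Sigma}(t-\mu),\qquad \bar p=\sigma(p),\qquad d=p\bar p,
\qquad m=4s(N+1)+3.
\]
The polynomials $p$ and $\bar p$ are coprime in $\CC[t]$. The element $d$ is real, and
its degree in $U$ is $4s$. Consider the subalgebras
\[
U_+=U[1/\bar p],\qquad U_-=U[1/p],\qquad U'=U[1/d]
\]
of $\widetilde U$. Since $p$ and $\bar p$ are coprime, we have $U_+\cap U_-=U$.

Define $Z$-linear operators on $\widetilde U$ by
\[
D=\ad(e^m),\qquad \Phi(a)=\sum_{i+j=m-1}e^iae^j.
\]
The operators $\Phi$ and $\ad e$ commute, and their product is $D$. Since $\ad e$ is
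locally nilpotent, $D$ is a locally nilpotent derivation. Hence
\begin{equation}\label{eq:u}
u=\exp(D/p)=\sum_{k\ge 0}\frac{1}{k!\,p^k}\,\Phi^k\circ(\ad e)^k
\end{equation}
is a $Z$-linear automorphism of $U'$. So is
$\bar u=\sigma u\sigma=\exp\bigl(\ad(\bar e^{\,m})/\bar p\bigr)$.

\begin{definition}
Put $B_\Sigma=u(U_+)\cap\bar u(U_-)\subset U'$. Let $A_\Sigma$ be the algebra of real
elements of $B_\Sigma$.
\end{definition}

The involution $\sigma$ interchanges $u(U_+)$ and $\bar u(U_-)$. Therefore it preserves
$B_\Sigma$, and $B_\Sigma=A_\Sigma\otimes_{\RR}\CC$. The next statement implies that
$A_\Sigma$ is a real form of~$U$.

\begin{proposition}\label{proposition:theta}
There is a $Z$-linear automorphism $\theta$ of $U'$ such that
\[
\theta(U_+)=u(U_+),\qquad\theta(U_-)=\bar u(U_-),\qquad\theta(U)=B_\Sigma.
\]
\end{proposition}
\begin{proof}
The algebra $V=\bar u(U_-)$ is generated over $\CC[t,1/p]$ by the elements
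$\bar u(x_i)$, and $U'=V[1/\bar p]$. Choose $M$ such that all the elements
$\bar p^{M}D(\bar u(x_i))$ lie in $V$. Then the derivation $\bar p^{M}D$ preserves $V$.
Choose $c\in\CC[t]$ with
\[
c\equiv 1\pmod p,\qquad c\equiv 0\pmod{\bar p^{M}},
\]
and put $v=\exp(cD/p)$ and $\theta=v\circ\bar u$.

The locally nilpotent derivation $cD/p$ preserves $V$. Hence $\theta(U_-)=v(V)=V$.
On the other hand, $\bar u(U_+)=U_+$, because $\bar p$ is invertible in $U_+$. Moreover,
\[
v=u\circ\exp\Bigl(\frac{c-1}{p}\,D\Bigr),
\]
where $(c-1)/p\in\CC[t]$. Hence $\theta(U_+)=v(U_+)=u(U_+)$.
The third equality follows by taking the intersection.
\end{proof}

In particular, the center of $A_\Sigma$ is $Z_{\RR}$. The automorphism $\theta$ commutes
with $\natural$ and is the identity on the center of $U'$, so
\begin{equation}\label{eq:theta-trace}
\theta(b)^\natural=b^\natural\in Z\quad\text{for all } b\in U.
\end{equation}

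\begin{corollary}\label{corollary:local}
One has $A_\Sigma[1/d]=U(\fk)[1/d]$. For every ideal $J\subset Z_{\RR}$ of finite
codimension one has $A_\Sigma/JA_\Sigma\cong U(\fk)/JU(\fk)$.
\end{corollary}
\begin{proof}
The first assertion holds because $B_\Sigma[1/d]=U'$. For the second one we may assume
that $Z_{\RR}/J$ is local. If $d$ is invertible modulo $J$, apply the first assertion.
Otherwise $d=p\bar p$ is nilpotent modulo $J$. Then $Z/JZ$ is a product of two rings
$Z/J_+$ and $Z/J_-$ interchanged by $\sigma$. Taking real elements, we get
isomorphisms of real algebras
\[
A_\Sigma/JA_\Sigma\cong B_\Sigma/J_+B_\Sigma,\qquad U(\fk)/JU(\fk)\cong U/J_+U.
\]
The right-hand sides are identified by $\theta$.
\end{proof}

We turn to the poles of elements of $B_\Sigma$. For a $\CC[t]$-module $L$ and
$\mu\in\CC$, let $L_{(\mu)}$ be the localization of $L$ at the prime ideal $(t-\mu)$.

\begin{lemma}\label{lemma:pole}
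Let $x\in\fg$ satisfy $[e,x]\neq 0$, and let $\mu\in\Sigma$. Then neither $u(x)$ nor
$u^{-1}(x)$ lies in $U_{(\mu)}$.
\end{lemma}
\begin{proof}
Let $k\ge 1$ be the largest integer such that $y=(\ad e)^kx\neq 0$. The element
$p^ku^{\pm 1}(x)$ lies in $U$, and modulo $pU$ it is a non-zero scalar multiple of
$\Phi^k(y)$. If $u^{\pm1}(x)$ were in $U_{(\mu)}$, we would get
$\Phi^k(y)\in(t-\mu)U$. But the symbol of $\Phi^k(y)$ is $m^ke^{k(m-1)}y$, and this
product of linear forms is not divisible by~$q$.
\end{proof}

\begin{lemma}\label{lemma:Phi}
Equip $U/pU=U_+/pU_+$ with the filtration induced from $U$.
\begin{itemize}
\item[(i)] The operator $\Phi$ on $U/pU$ is injective, and raises the degree of every
non-zero element by exactly $m-1$.

\item[(ii)] Let $a\in u(U_+)$, and suppose that $p^\nu a\in U_+$ for some $\nu\ge 1$.
Then the class of $p^\nu a$ in $U/pU$ lies in the image of $\Phi^\nu$.
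\end{itemize}
\end{lemma}
\begin{proof}
The graded algebra of $U/pU$ is $S(\fg)/(q^s)$, and $\Phi$ induces on it the
multiplication by $me^{m-1}$. Since $e$ and $q$ are coprime, this multiplication is
injective. This proves~(i).

By \eqref{eq:u} the element $a$ can be written as
\[
a=\sum_{k=0}^{n}p^{-k}\Phi^k(b_k),\qquad b_k\in U_+,\quad n\ge\nu,
\]
where some $b_k$ may be zero. Take such an expression with the smallest $n$, and
suppose that $n>\nu$. Multiplying by $p^n$, we get $\Phi^n(b_n)\in pU_+$. By~(i) we have
$b_n=pb$ with $b\in U_+$. Then the last summand equals $p^{-(n-1)}\Phi^{n-1}(\Phi(b))$,
and can be merged with the previous one. This contradicts the choice of $n$.
Hence $n=\nu$, and $p^\nu a\equiv\Phi^\nu(b_\nu)$ modulo $pU_+$.
\end{proof}

\begin{proposition}\label{proposition:gap}
Let $a\in B_\Sigma$ be a non-zero element, and let $\nu\ge 0$ be the smallest integer
such that $d^\nu a\in U$. Then
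\[
\deg a\ge(4sN+2)\,\nu.
\]
\end{proposition}
\begin{proof}
We may assume that $\nu\ge 1$. The element $b=d^\nu a$ does not lie in
$dU=pU\cap\bar pU$. Replacing $a$ by $\sigma(a)$ if necessary, we may assume that
$b\notin pU$. We have $p^\nu a=\bar p^{\,-\nu}b\in U_+$, and $\Phi$ is $\CC[t]$-linear.
So by Lemma~\ref{lemma:Phi}(ii) the class of $b$ in $U/pU$ is a non-zero element of the
image of $\Phi^\nu$. By Lemma~\ref{lemma:Phi}(i) this class has degree at least
$(m-1)\nu$. Therefore
\[
\deg a=\deg b-4s\nu\ge(m-1-4s)\,\nu=(4sN+2)\,\nu.\qedhere
\]
\end{proof}

\begin{corollary}\label{corollary:small}
For $n\ge 0$ let $A_\Sigma^{\le n}$ be the space of elements of $A_\Sigma$ of degree
at most $n$, including zero. Then
\begin{itemize}
\item[(i)] the space $A_\Sigma^{\le n}$ is finite-dimensional;

\item[(ii)] one has $d^N\fk\subset A_\Sigma^{\le 4sN+1}\subset U(\fk)$;

\item[(iii)] one has $A_\Sigma^{\le 1}=\RR$.
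\end{itemize}
\end{corollary}
\begin{proof}
By Proposition~\ref{proposition:gap}, multiplication by $d^n$ embeds $A_\Sigma^{\le n}$
into the space of elements of $U$ of degree at most $n+4sn$. This gives~(i).
The same proposition gives the second inclusion in~(ii). If $x\in\fk$, then
$u^{-1}(d^Nx)$ and $\bar u^{-1}(d^Nx)$ lie in $U$, because
$(\ad e)^Nx=(\ad\bar e)^Nx=0$. This gives the first inclusion.

By (ii) we have $A_\Sigma^{\le 1}\subset\RR\oplus\fk$. Let $x\in\fk\cap A_\Sigma$. Then
$u^{-1}(x)\in U_+$, so $[e,x]=0$ by Lemma~\ref{lemma:pole}. Applying $\sigma$, we get
$[\bar e,x]=0$. Hence $x=0$ by~\eqref{eq:centralizer}.
\end{proof}

\section{Isomorphisms}
\label{section:isomorphisms}

We now compare the algebras $A_\Sigma$ with each other and with enveloping algebras.
The first step is to show that the degree is intrinsic.

\begin{proposition}\label{proposition:degree}
Let $\varphi\colon A_\Sigma[z]\to A_{\Sigma'}[z]$ be an isomorphism of polynomial algebras
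in $l\ge 0$ central variables. Then $\varphi(A_\Sigma)=A_{\Sigma'}$, one has
$\varphi(t)=t$, and $\deg\varphi(a)=\deg a$ for all non-zero $a\in A_\Sigma$.
\end{proposition}
\begin{proof}
Extend $\varphi$ to the complexifications. Let $\theta$ and $\theta'$ be given by
Proposition~\ref{proposition:theta} for $\Sigma$ and $\Sigma'$, and let them act
trivially on the variables. Then $\psi=\theta'^{-1}\varphi\theta$ is an automorphism of
$U[z]$ which agrees with $\varphi$ on the center. By Lemma~\ref{lemma:center} we have
$\varphi(t)=t$.

Let $a\in A_\Sigma$ be non-zero. Since $\psi$ commutes with $\natural$, it follows
from~\eqref{eq:theta-trace} and Lemma~\ref{lemma:center} that
\begin{equation}\label{eq:trace-square}
\bigl(\varphi(a)^2\bigr)^\natural=\psi\bigl((a^2)^\natural\bigr)\in Z.
\end{equation}
Let $bz^\beta$, where $b\in A_{\Sigma'}$, be the leading term of $\varphi(a)$ in the
lexicographic order. The coefficient of $z^{2\beta}$ on the left-hand side
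of~\eqref{eq:trace-square} is $(b^2)^\natural$, which is non-zero by
Lemma~\ref{lemma:trace}(ii). Hence $\beta=0$, that is, $\varphi(a)\in A_{\Sigma'}$.
The same argument applies to $\varphi^{-1}$, so $\varphi(A_\Sigma)=A_{\Sigma'}$.
Finally, Lemma~\ref{lemma:trace}(ii), equality~\eqref{eq:trace-square} and
Lemma~\ref{lemma:center} give
\[
2\deg\varphi(a)=\deg\psi\bigl((a^2)^\natural\bigr)=\deg\,(a^2)^\natural=2\deg a.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:Sigma}
If $A_\Sigma\cong A_{\Sigma'}$, then $\Sigma=\Sigma'$.
\end{lemma}
\begin{proof}
Let $C_n$ be the $\CC[t]$-subalgebra of $B_\Sigma$ generated by $A_\Sigma^{\le n}$, and put
\[
T_n(\Sigma)=\bigl\{\mu\in\CC\mid (C_n)_{(\mu)}\neq(B_\Sigma)_{(\mu)}\bigr\}.
\]
By Proposition~\ref{proposition:degree} we have $T_n(\Sigma)=T_n(\Sigma')$ for all $n$.

Suppose that $n\ge 4|\Sigma|N+1$. Then $C_n$ contains $d^N\fk$ by
Corollary~\ref{corollary:small}(ii), so $C_n[1/d]=U'=B_\Sigma[1/d]$. Hence
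$T_n(\Sigma)\subset\Sigma\cup\overline{\Sigma}$, where the bar denotes complex conjugation.

Suppose that $n=4|\Sigma|N+1$. Then $C_n\subset U$ by the same corollary. For
$\mu\in\Sigma$, Proposition~\ref{proposition:theta} gives
$(B_\Sigma)_{(\mu)}=u(U_{(\mu)})$. This algebra is not contained in $U_{(\mu)}$ by
Lemma~\ref{lemma:pole}. Hence $\Sigma\subset T_n(\Sigma)$.

We may assume that $|\Sigma|\le|\Sigma'|$. For $n=4|\Sigma'|N+1$ we obtain
\[
\Sigma'\subset T_n(\Sigma')=T_n(\Sigma)\subset\Sigma\cup\overline{\Sigma}.
\]
Both $\Sigma$ and $\Sigma'$ lie in the upper half-plane. So $\Sigma'\subset\Sigma$, and
the two sets coincide.
\end{proof}

\begin{lemma}\label{lemma:locally-finite}
Every locally finite element of $A_\Sigma$ is central.
\end{lemma}
\begin{proof}
Let $a\in A_\Sigma$ be locally finite. By~\eqref{eq:theta-trace} the real element
$a^\natural$ lies in $Z_{\RR}$. Subtracting it from $a$, we may assume that
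$a^\natural=0$, and we have to show that $a=0$. Suppose that $a\neq 0$. Then
$n=\deg a\ge 2$ by Corollary~\ref{corollary:small}(iii). Put $H=\gr a$, and let
$\xi=\{H,\cdot\,\}$ be the corresponding real vector field on $\fk^*\setminus\{0\}$.

The element $y_i=d^Nx_i$ lies in $A_\Sigma$. For every $k$ the element $(\ad a)^ky_i$ has
degree at most $\deg y_i+k(n-1)$, and its symbol in this degree is $q^{2sN}\xi^k(x_i)$.
These elements span a finite-dimensional space, so their degrees are bounded.
Since $n\ge 2$, it follows that $\xi^k(x_i)=0$ for large $k$.

We have $\xi(q)=0$, so the trajectories of $\xi$ lie on the spheres where $q$ is constant.
In particular, they are bounded and are defined for all times. Along a trajectory each
coordinate $x_i$ is a polynomial in time, because $\xi^k(x_i)=0$. A bounded polynomial is
constant, and hence $\xi=0$. This means that $\{x,H\}=0$ for all $x\in\fk$, so that $H$ is
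$K$-invariant. Now Lemma~\ref{lemma:trace}(i) gives $a^\natural\neq 0$, a contradiction.
\end{proof}

\begin{corollary}\label{corollary:finite}
The group $\Aut(A_\Sigma)$ is finite.
\end{corollary}
\begin{proof}
The algebra $A_\Sigma$ is generated by the real and imaginary parts of the elements
$\theta(x_i)$. So it is generated by $E=A_\Sigma^{\le n}$ for some $n$. The space $E$ is
finite-dimensional by Corollary~\ref{corollary:small}(i), and it is
$\Aut(A_\Sigma)$-invariant by Proposition~\ref{proposition:degree}. Thus $\Aut(A_\Sigma)$ is
the subgroup of $\GL(E)$ that preserves the kernel of the map from the tensor algebra of
$E$ to $A_\Sigma$. This subgroup is Zariski closed, and it remains to show that its Lie
algebra is zero.

An element of this Lie algebra is a derivation $\delta$ of $A_\Sigma$ that preserves $E$.
Such a derivation is locally finite. Every derivation of $U$ is inner: its restriction to
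$\fg$ is a cocycle with values in a finite-dimensional $\fg$-module, and so is a coboundary
by Whitehead's lemma. Hence $\delta=\ad b$ for some $b\in B_\Sigma$. Since $\delta$
commutes with $\sigma$, we may replace $b$ by its real part. Then $b$ is a locally finite
element of $A_\Sigma$, and $\delta=0$ by Lemma~\ref{lemma:locally-finite}.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}}]
The algebra $A_\Sigma$ is a real form of $U$ by Proposition~\ref{proposition:theta}.
Assertion~(i) is Lemma~\ref{lemma:Sigma}, assertion~(iii) is
Corollary~\ref{corollary:finite}, and the first part of~(ii) is
Lemma~\ref{lemma:locally-finite}.

Let $\fl$ be a finite-dimensional real Lie algebra. Every quotient of $U(\fl)$ is generated
by the image of $\fl$, which consists of locally finite elements. Since $A_\Sigma$ is not
commutative, it is not such a quotient. If $\fl$ is infinite-dimensional, then $U(\fl)$ has
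infinite Gelfand--Kirillov dimension, while that of $A_\Sigma$ equals $N$. This proves~(ii).

By (i) there are at least continuum many real forms of $U$. There are no more, because a
real form is the fixed algebra of an antilinear involution of $U$, and such an involution
is determined by the images of $x_1,\dots,x_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:solvable}}]
The algebra $R_\Sigma=A_\Sigma\otimes_{\RR}U(\fr)$ is a real form of
$U\otimes U(\fr_{\CC})=U(\fg\oplus\fr_{\CC})$. It has finite Gelfand--Kirillov dimension and
maps onto $A_\Sigma$. So it is not an enveloping algebra by Theorem~\ref{theorem:main}(ii).

Let $I\subset R_\Sigma$ be the ideal of elements that annihilate all finite-dimensional
simple modules over $R_\Sigma\otimes_{\RR}\CC$. By Lie's theorem these modules are tensor
products of finite-dimensional simple $B_\Sigma$-modules and characters of $\fr_{\CC}$.
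By a theorem of Harish-Chandra (see \cite[2.5.7]{Dixmier-book}) and complete reducibility, no
non-zero element of $B_\Sigma\cong U$ annihilates all finite-dimensional simple modules.
Hence $I$ is generated by $[\fr,\fr]$, and
\[
R_\Sigma/I\cong A_\Sigma[z_1,\dots,z_l],\qquad l=\dim\fr/[\fr,\fr].
\]
Therefore an isomorphism $R_\Sigma\cong R_{\Sigma'}$ induces an isomorphism
$A_\Sigma[z]\cong A_{\Sigma'}[z]$. By Proposition~\ref{proposition:degree} and
Lemma~\ref{lemma:Sigma} we get $\Sigma=\Sigma'$.
\end{proof}

Our construction leaves the following problem untouched.

\begin{question}\label{question:primitive}
Let $\mathfrak{m}$ be a maximal ideal of $Z$. Does the algebra $U/\mathfrak{m}U$ have only
finitely many real forms?
\end{question}

By Corollary~\ref{corollary:local}, the algebras $A_\Sigma$ produce no new real forms of
these quotients. The regluing of \S\ref{section:twists} needs a non-scalar central element,
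so a negative answer to Question~\ref{question:primitive} would require a different source
of examples.

\end{document}
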